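\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}

\title[Invariants of Centralisers by Linear Algebra]{Modular Invariants of Centralisers\\ by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a general linear group in characteristic $p>0$, or a symplectic group in characteristic $p>2$, and let $x\in\q=\Lie(Q)$. Topley proved that $S(\q_x)^{Q_x}$ is a polynomial algebra on $l=\rank Q$ generators, and that together with the $p$th powers it generates $S(\q_x)^{\q_x}$, which is free of rank $p^l$ over $S(\q_x)^p$. We give a short elementary proof. The coadjoint action of the centraliser is written as conjugation of matrices of Laurent series, and the basic invariants are read off from the characteristic polynomial. The argument needs no result from characteristic zero, no knowledge of the index of $\q_x$ and no appeal to Skryabin's theorem. It also proves Topley's analogous theorem for symmetric pairs of orthogonal type.
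\end{abstract}

\maketitle

\section{Introduction}

Premet conjectured that, in characteristic zero, the symmetric invariants of a centraliser in a reductive Lie algebra form a polynomial algebra. This is false in general, but Panyushev, Premet and Yakimova \cite{PPY} proved it in types $A$ and $C$, and Brown and Brundan \cite{BB} found a second proof in type $A$. In characteristic $p$ the Lie algebra also annihilates all $p$th powers. Topley \cite{Top} showed that in types $A$ and $C$ these account for all the additional invariants. The aim of this note is to give a simpler proof of his theorem.

Throughout, $\K$ is an algebraically closed field of characteristic $p>0$, $V$ is a vector space of dimension $N\geq 1$, $G=GL(V)$ and $\g=\mathfrak{gl}(V)$. When $p\neq 2$ we also consider a non-degenerate bilinear form on $V$ with $(u,v)=\epsilon(v,u)$, where $\epsilon=\pm1$, and its isometry group $K$. The rule $(u,\sigma(\xi)v)=-(\xi u,v)$ defines an involution $\sigma$ of the Lie algebra $\g$, whose $+1$ and $-1$ eigenspaces are $\kk=\Lie(K)$ and $\pp$. A subscript $x$ denotes the centraliser of $x$, and $S^p$ denotes the algebra of $p$th powers of a commutative $\K$-algebra $S$. The main theorem is \cite[Theorem~1]{Top}.

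\begin{thm}\label{main1}
Let $Q=G$, or let $\epsilon=-1$ and $Q=K$. Let $l$ be the rank of $Q$ and let $x\in\q=\Lie(Q)$. Then
\begin{enumerate}
\item $\K[\q_x^*]^{\q_x}$ is a free $\K[\q_x^*]^p$-module of rank $p^l$;
\item $\K[\q_x^*]^{Q_x}$ is a polynomial algebra in $l$ variables;
\item multiplication gives an isomorphism
\[
\K[\q_x^*]^p\otimes_{(\K[\q_x^*]^p)^{Q_x}}\K[\q_x^*]^{Q_x}\longrightarrow\K[\q_x^*]^{\q_x}.
\]
\end{enumerate}
\end{thm}

The only earlier proof that we know is the one in \cite{Top}, which also appears in \cite{Top2}. It reduces to a nilpotent element $e$ and starts from explicit polynomials $x_1,\dots,x_N$ on $\g_e^*$. Their invariance is obtained by reduction modulo $p$ from characteristic zero, where it rests on shifted Yangians \cite{BB} or on Slodowy slices \cite{PPY,Yak2}. Calculations in a basis of $\g_e$ then determine the effect of $\sigma$ on the $x_r$ and show that their Jacobian locus has codimension at least two. Finally, Yakimova's theorem on the index of centralisers \cite{Yak1} allows one to apply a theorem of Skryabin \cite[Theorem~5.4]{Skr}.

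Our starting point is to regard $V$ as a module over $\K[[t]]$, with $t$ acting as $e$. Suppose that $e$ has $n$ Jordan blocks. A residue pairing represents each element of $\g_e^*$ by an $n\times n$ matrix of Laurent series, in such a way that $G_e$ acts by conjugation and $\sigma$ by a twisted transposition. The $x_r$ are Laurent coefficients of the characteristic polynomial of this matrix, so their invariance and their parity follow directly (Sections~\ref{inv} and~\ref{res}). Two calculations remain: we expand a determinant along one row (Section~\ref{jac}), and we commute a matrix unit with a diagonal matrix (Section~\ref{gen}). A general criterion, proved in full in Section~\ref{proofs}, turns these into Theorem~\ref{main1}.

The sign $\epsilon$ plays almost no part in the argument, so we obtain \cite[Theorem~2]{Top} at the same time.

\begin{thm}\label{main2}
Let $\epsilon=1$, let $e\in\kk$ be nilpotent with partition $\lambda$, and put $m=(N+|\{i:\lambda_i\text{ odd}\}|)/2$. Then the three assertions of Theorem~\ref{main1} hold for the action of $K_e$ and $\kk_e$ on $\K[\pp_e^*]$, with $m$ in place of $l$.
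\end{thm}

Several ingredients come from earlier work. The description of a centraliser by polynomial matrices is classical. Determinants of $n\times n$ polynomial matrices serve as generating functions for the invariants in \cite[\S3]{BB} and in Molev's paper \cite{Mol}, where invariance is checked one generator at a time; the case of equal Jordan blocks goes back to Ra\"is and Tauvel \cite{RT}. The points $\alpha$ and $\beta$ used below are essentially those of \cite{Yak1} and \cite[\S3]{PPY}, and they are also used in \cite{Top}. Further sources are given where they arise. The simplification consists in carrying out the whole argument in the matrix model, and in the short derivation of the codimension two property in Proposition~\ref{criterion}. No result of the papers just mentioned is assumed. Apart from basic algebra and algebraic geometry, we use only the standard facts about classical groups stated at the start of Section~\ref{res}.

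\section{The Invariants as Coefficients of a Determinant}\label{inv}

Let $e\in\g$ be nilpotent, with Jordan blocks of sizes $\lambda_1\geq\dots\geq\lambda_n\geq 1$. The group $G_e$ consists of the units of the associative algebra $\g_e$, so $\Lie(G_e)=\g_e$. Let $R=\K[[t]]$, let $M$ be the ring of $n\times n$ matrices over $R$, with matrix units $E_{ij}$, and put
\[
D=\diag(t^{\lambda_1},\dots,t^{\lambda_n}),\qquad
\mu_{ij}=\min(\lambda_i,\lambda_j),\qquad
N_k=\lambda_1+\dots+\lambda_k.
\]
We identify $V$ with $R^n/DR^n$ so that $e$ is multiplication by $t$. Then $\g_e=\End_R(V)$. A matrix $P\in M$ induces an endomorphism of $V$ precisely when $D^{-1}PD\in M$. Every $\xi\in\g_e$ has such a \emph{lift} $P$, which is unique modulo $DM$. Hence $\xi\mapsto D^{-1}P$ identifies $\g_e$ with $(D^{-1}M\cap MD^{-1})/M$, the space of matrices with $(i,j)$ entry in $t^{-\mu_{ij}}R/R$.

Write $\Res$ for the coefficient of $t^{-1}$. The pairing
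\[
\langle A,\xi\rangle=\Res\tr(AD^{-1}P)\qquad(A\in M)
\]
identifies $\g_e^*$ with
\[
X=M/(DM+MD),
\]
the space of matrices with $(i,j)$ entry in $R/t^{\mu_{ij}}R$. We use the same letter for a matrix in $M$ and its class in $X$. The diagonal matrices form a subspace $\dd\subseteq X$ of dimension $N$.

A lift $C$ of an element $g\in G_e$ is invertible in $M$, because its reduction modulo $t$ is the automorphism of $V/tV=\K^n$ induced by $g$. Its inverse is a lift of $g^{-1}$. Since the trace is cyclic, the coadjoint actions of $G_e$ and $\g_e$ are therefore given on representatives by
\begin{equation}\label{action}
(g\cdot A)D^{-1}=C(AD^{-1})C^{-1},\qquad (\xi\cdot A)D^{-1}=[P,AD^{-1}].
\end{equation}

This leads us to the characteristic polynomial of $AD^{-1}$. For a subset $I\subseteq\{1,\dots,n\}$ let $A_I$ be the corresponding principal submatrix of $A\in M$, and let $\lambda_I=\sum_{i\in I}\lambda_i$. With $s$ an indeterminate, write
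\begin{equation}\label{charpoly}
\det(1+sAD^{-1})=\sum_I s^{|I|}t^{-\lambda_I}\det A_I=\sum_{k=0}^n s^kt^{-N_k}F_k(A).
\end{equation}
Here $F_k(A)\in R$, since $\lambda_I\leq N_{|I|}$. For $1\leq r\leq N$ let $d_r$ be the integer $k$ with $N_{k-1}<r\leq N_k$, and define
\[
x_r(A)=\text{the coefficient of }s^{d_r}t^{-r}\text{ in }\det(1+sAD^{-1}).
\]
Thus the $x_r$ with $d_r=k$ are the $\lambda_k$ coefficients of $F_k$ modulo $t^{\lambda_k}$.

\begin{prop}\label{invariance}
Each $x_r$ is a well defined $G_e$-invariant polynomial function on $X$, homogeneous of degree $d_r$.
\end{prop}

\begin{proof}
Let $k=d_r$, and alter one entry $A_{ij}$ by an element of $t^{\mu_{ij}}R$. A term of \eqref{charpoly} with $|I|=k$ can change only if $i,j\in I$, and it then changes by an element of $s^kt^{\mu_{ij}-\lambda_I}R$. Now $\lambda_I-\mu_{ij}$ is a sum of $k-1$ of the parts of $\lambda$, so it is at most $N_{k-1}<r$. Hence $x_r(A)$ is unchanged, and $x_r$ is a function on $X$. By \eqref{charpoly} it is a homogeneous polynomial of degree $k$, and by \eqref{action} it is invariant.
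\end{proof}

\begin{rem}
The basis vector $\xi_i^{j,c}$ of \cite[\S2]{Top} has the lift $t^cE_{ji}$. As a function on $X$ it is the coefficient of $t^{-c-1}$ in $(AD^{-1})_{ij}$. On expanding the minors in \eqref{charpoly} one sees that our $x_r$ are the elementary invariants defined there, so we shall recover the same generators.
\end{rem}

\section{Restriction to the Classical Subalgebras}\label{res}

In this section $p\neq2$ and $e\in\kk$ is nilpotent. We use the following standard facts \cite[\S\S1.4, 1.6, 2.5]{Jan}. The parts $\lambda_i$ with $(-1)^{\lambda_i}=\epsilon$ occur with even multiplicity. The triple consisting of $V$, the form and $e$ is determined up to isomorphism by $\epsilon$ and $\lambda$. Finally, $\Lie(K_e)=\kk_e$.

By the first fact, we can divide $\{1,\dots,n\}$ into \emph{singletons} $\{i\}$ with $(-1)^{\lambda_i}=-\epsilon$ and \emph{pairs} $\{i,i+1\}$ with $\lambda_i=\lambda_{i+1}$ and $(-1)^{\lambda_i}=\epsilon$. Let $J$ be the block diagonal matrix with a block $(1)$ for each singleton and a block $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for each pair. For any matrix of Laurent series put $A^\dagger=A(-t)^\top$. Then $\Res\tr A^\dagger=-\Res\tr A$ for square $A$, and
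\begin{equation}\label{J}
JD=DJ,\qquad J^\dagger=J^{-1}=J^3,\qquad D^\dagger=-\epsilon J^2D.
\end{equation}
It follows that $(JD^{-1})^\dagger=-\epsilon JD^{-1}$. So the form
\[
(u,v)=\Res(u^\dagger JD^{-1}v)
\]
on $R^n$ satisfies $(u,v)=\epsilon(v,u)$. Its radical is $DR^n$, and $(tu,v)=-(u,tv)$. By the second fact, we may assume that it induces the given form on $V$.

Define $\theta(A)=JA^\dagger J$. By \eqref{J} this is a $\K$-linear involution of $M$ which preserves $DM+MD$, so it acts on $X$. On the diagonal blocks belonging to a singleton and to a pair, it replaces $t$ by $-t$ and then acts by
\begin{equation}\label{blocks}
(a)\mapsto(a),\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}-d&b\\c&-a\end{pmatrix}.
\end{equation}
In particular it preserves $\dd$. The second part of the next lemma is equivalent to \cite[Proposition~1]{Top}.

\begin{lem}\label{theta}
For $A\in X$ and $\xi\in\g_e$ we have
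\begin{enumerate}
\item $\langle A,\sigma(\xi)\rangle=-\epsilon\langle\theta(A),\xi\rangle$;
\item $x_r(\theta(A))=(-1)^r(-\epsilon)^{d_r}x_r(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z=D^{-1}P$ be the matrix attached to $\xi$. Then $(u,\xi v)=\Res(u^\dagger JZv)$ for all $u,v\in R^n$, and this property determines $Z$ modulo $M$. Since
\[
(u,\sigma(\xi)v)=-\epsilon(v,\xi u)=\epsilon\Res(u^\dagger Z^\dagger J^{-1}v),
\]
the matrix attached to $\sigma(\xi)$ is $\epsilon(JZJ)^\dagger$. Part 1 follows:
\[
\langle A,\sigma(\xi)\rangle=\epsilon\Res\tr\big(A(JZJ)^\dagger\big)=-\epsilon\Res\tr(JZJA^\dagger)=-\epsilon\langle\theta(A),\xi\rangle.
\]
By \eqref{J} we have $\theta(A)D^{-1}=-\epsilon J(D^{-1}A)^\dagger J^{-1}$. So replacing $A$ by $\theta(A)$ in \eqref{charpoly} has the same effect as replacing $(s,t)$ by $(-\epsilon s,-t)$. This is part 2.
\end{proof}

By part 1, the fixed space $X^\theta$ is the annihilator of $\pp_e$ when $\epsilon=-1$, and of $\kk_e$ when $\epsilon=1$. As a $K_e$-module it is therefore $\kk_e^*$ in the first case and $\pp_e^*$ in the second. By part 2, the function $x_r$ is $\theta$-invariant whenever $r$ belongs to
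\[
\RR=\{1\leq r\leq N:(-1)^r(-\epsilon)^{d_r}=1\}.
\]

\begin{lem}\label{count}
We have $|\RR|=\dim\dd^\theta$. This number is $N/2$ if $\epsilon=-1$, and is the integer $m$ of Theorem~\ref{main2} if $\epsilon=1$.
\end{lem}

\begin{proof}
By \eqref{blocks}, a singleton $\{i\}$ contributes $\lceil\lambda_i/2\rceil$ to $\dim\dd^\theta$, and a pair $\{i,i+1\}$ contributes $\lambda_i$. This gives the stated values. Now write $r=N_k-c$ with $0\leq c<\lambda_k$. Then
\[
(-1)^r(-\epsilon)^{d_r}=(-1)^c\prod_{i\leq k}\big(-\epsilon(-1)^{\lambda_i}\big).
\]
The factor indexed by $i$ is $1$ for a singleton and $-1$ for each member of a pair. So $r\in\RR$ means that $c$ is odd if $k$ is the first member of a pair, and that $c$ is even otherwise. Hence singletons and pairs make the same contributions to $|\RR|$ as to $\dim\dd^\theta$.
\end{proof}

\section{Differentials of the Invariants}\label{jac}

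\subsection{The General Linear Case}
Call $A\in M$ a \emph{Hessenberg matrix} if $A_{ij}=0$ for $i>j+1$ and every $A_{j+1,j}$ is a unit of $R$. The simplest example is $B=\sum_{j<n}E_{j+1,j}$. For $A=B$ the calculation below is that of \cite[Lemma~4.2]{BB}.

\begin{lem}\label{hess}
If $A$ is a Hessenberg matrix then $d_Ax_1,\dots,d_Ax_N$ are linearly independent. In particular this holds at every point of $B+\dd$.
\end{lem}

\begin{proof}
Let $U\in M$ have first row $(u_1,\dots,u_n)$ and all other rows zero. Deleting row $1$ and column $j$ from $D+sA$ leaves a block triangular matrix. Its first diagonal block is triangular with diagonal entries $sA_{21},\dots,sA_{j,j-1}$, and its second is $(D+sA)_{\{j+1,\dots,n\}}$. Expansion along the first row gives
\begin{multline*}
\det(D+sA+sU)-\det(D+sA)\\
=\sum_{j=1}^n(-1)^{j-1}s^ju_j\,A_{21}\cdots A_{j,j-1}\,\det(D+sA)_{\{j+1,\dots,n\}}.
\end{multline*}
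The last determinant is congruent to $t^{N-N_j}$ modulo $s$. Divide by $\det D=t^N$ and compare with \eqref{charpoly}. We obtain
\[
F_k(A+U)-F_k(A)=\sum_{j\leq k}b_{kj}u_j,
\]
where the $b_{kj}$ do not depend on $U$, and $b_{kk}=\pm A_{21}\cdots A_{k,k-1}$ is a unit. All the $b_{kj}$ lie in $R$, because $F_k$ takes values in $R$. So the triangular matrix $(b_{kj})$ is invertible over $R$. Reducing the $k$th equation modulo $t^{\lambda_k}$, we see that $U\mapsto(x_r(A+U)-x_r(A))_{r}$ is a $\K$-linear map onto $\K^N$. Being linear, it coincides with $U\mapsto(d_Ax_r(U))_r$, and the lemma follows.
\end{proof}

\subsection{The Symplectic and Orthogonal Cases}
In the setting of Section~\ref{res} we deduce the corresponding statement by a parity argument, as in \cite[\S4.2]{Top}.

\begin{lem}\label{hess2}
The functions $x_r|_{X^\theta}$ with $r\in\RR$ have linearly independent differentials at every point of $B+\theta(B)+\dd^\theta$.
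\end{lem}

\begin{proof}
If $\{j,j+1\}$ is a pair then $\theta$ fixes $E_{j+1,j}$, by \eqref{blocks}. Otherwise $\theta(E_{j+1,j})=JE_{j,j+1}J$ lies strictly above the diagonal blocks. So $B+\theta(B)$ is a Hessenberg matrix, each subdiagonal entry being $1$ or $2$, and Lemma~\ref{hess} applies to every $A\in B+\theta(B)+\dd^\theta$. For $r\in\RR$ both $A$ and $x_r$ are fixed by $\theta$, so $d_Ax_r$ vanishes on the $-1$ eigenspace of $\theta$. These differentials therefore remain independent on $X^\theta$.
\end{proof}

\section{The Orbit of a Diagonal Matrix}\label{gen}

Following \cite{Yak1}, let $\alpha=\diag(a_1,\dots,a_n)\in\dd$, where the $a_i\in\K$ are distinct and non-zero. In the setting of Section~\ref{res} we also require that $a_{i+1}=-a_i$ for each pair $\{i,i+1\}$. This is possible because $p\neq2$, and it ensures that $\alpha\in\dd^\theta$. The next lemma is the matrix form of the tangent space calculations in \cite[\S5]{Top}.

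\begin{lem}\label{tangent}
We have $\g_e\cdot\alpha+\dd=X$. In the setting of Section~\ref{res} we also have $\kk_e\cdot\alpha+\dd^\theta=X^\theta$.
\end{lem}

\begin{proof}
Let $i\neq j$ and $c\in R$. The matrix $P=ct^{\lambda_i-\mu_{ij}}E_{ij}$ is a lift of some $\xi\in\g_e$, and \eqref{action} gives
\[
\xi\cdot\alpha=P\alpha-\alpha D^{-1}PD=c\,\big(a_jt^{\lambda_i-\mu_{ij}}-a_it^{\lambda_j-\mu_{ij}}\big)E_{ij}.
\]
The bracket has constant term $a_j$, $-a_i$ or $a_j-a_i$, so it is a unit of $R$. Thus $\g_e\cdot\alpha$ contains every matrix with zero diagonal, which proves the first claim.

Since $\sigma$ is an involution of the Lie algebra $\g_e$, Lemma~\ref{theta}(1) gives $\theta(\xi\cdot\alpha)=\sigma(\xi)\cdot\theta(\alpha)=\sigma(\xi)\cdot\alpha$ for all $\xi\in\g_e$. The second claim follows on applying $\frac12(1+\theta)$ to the first.
\end{proof}

\section{Proof of the Main Theorems}\label{proofs}

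\subsection{A General Criterion}
It remains to pass from these lemmas to the algebras of invariants. Step 2 of the proof below is a direct argument for the case of \cite[Theorem~5.4]{Skr} that we need; see also \cite{Jed} on the relation between $p$-bases and coprime Jacobian minors. The induction in Step 3 is the one used in \cite[\S7.1]{Top}.

\begin{prop}\label{criterion}
Let $H$ be a linear algebraic group with Lie algebra $\hh$, let $W$ be a finite dimensional rational $H$-module, and let $S=\K[W]$. Let $f_1,\dots,f_l\in S^H$ be homogeneous of positive degree. Suppose that there are an $l$-dimensional subspace $T\subseteq W$ and points $\alpha\in T$, $\beta\in W$ such that
\begin{itemize}
\item[(a)] $\hh\cdot\alpha+T=W$;
\item[(b)] $df_1,\dots,df_l$ are linearly independent at every point of $\beta+T$.
\end{itemize}
Then
\begin{itemize}
\item[(i)] the monomials $f^\nu=f_1^{\nu_1}\cdots f_l^{\nu_l}$ with $0\leq\nu_i<p$ form a basis of $S^\hh$ over $S^p$;
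\item[(ii)] $f_1,\dots,f_l$ are algebraically independent and generate $S^H$.
\end{itemize}
\end{prop}

\begin{proof}
Let $y_1,\dots,y_w$ be linear coordinates on $W$. By a \emph{minor} we mean an $l\times l$ minor of the matrix $(\partial f_i/\partial y_j)$. The minors are homogeneous, and by (b) they are not all zero.

\smallskip
\emph{Step 1: the minors have no common factor.} Their greatest common divisor $h$ is homogeneous. Suppose that $\deg h>0$. The zero set of $h$ is the union of those hypersurfaces along which $df_1,\dots,df_l$ are dependent, so it is $H$-stable. By (b) the polynomial $v\mapsto h(\beta+v)$ has no zero on $T$, so it is constant on $T$. Its homogeneous component of degree $\deg h$ is $h|_T$, which must therefore be zero. Hence $h$ vanishes on $H\cdot T$. But (a) says that the action map $H\times T\to W$ has surjective differential at $(1,\alpha)$, so $H\cdot T$ is dense in $W$. Thus $h=0$, a contradiction.

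\smallskip
\emph{Step 2: proof of} (i). Let $L$ be the fraction field of $S$, so that $[L:L^p]=p^w$. Fix a non-zero minor $\Delta$, and let $f_{l+1},\dots,f_w$ be the coordinates $y_j$ which do not index its columns. The Jacobian determinant of $f_1,\dots,f_w$ is $\pm\Delta$. Inverting the Jacobian matrix gives an $L$-basis $\partial_1,\dots,\partial_w$ of $\Der_\K L$ such that $\partial_if_j=\delta_{ij}$ and each $\partial_i$ preserves $S[\Delta^{-1}]$. Consider an expression
\begin{equation}\label{expansion}
f=\sum_\nu c_\nu f_1^{\nu_1}\cdots f_w^{\nu_w},\qquad c_\nu\in L^p,\quad 0\leq\nu_i<p.
\end{equation}
If $\nu$ maximises $\sum_i\nu_i$ subject to $c_\nu\neq0$, then
\[
\partial_1^{\nu_1}\cdots\partial_w^{\nu_w}f=\nu_1!\cdots\nu_w!\,c_\nu\neq0.
\]
This formula has two consequences. First, the $p^w$ monomials in \eqref{expansion} are independent over $L^p$, so every $f\in L$ has a unique such expansion. Secondly, if $f\in S[\Delta^{-1}]$ then this $c_\nu$ lies in $S[\Delta^{-1}]$. Subtracting its term and repeating, we find that all the coefficients lie in $S[\Delta^{-1}]$.

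The derivations by which $\hh$ acts annihilate $f_1,\dots,f_l$, so they lie in the $L$-span of $\partial_{l+1},\dots,\partial_w$. They span all of this space, because by (a) their values at $\alpha$ already span a space of dimension at least $w-l$. So any $f\in S^\hh$ is annihilated by $\partial_{l+1},\dots,\partial_w$, and its expansion \eqref{expansion} involves only $f_1,\dots,f_l$. By uniqueness, the coefficients $c_\nu$ are then the same for every choice of $\Delta$. Since $S$ is factorial, Step 1 gives
\[
c_\nu\in L^p\cap\bigcap_{\Delta\neq 0}S[\Delta^{-1}]=L^p\cap S=S^p.
\]
As $S^p[f_1,\dots,f_l]\subseteq S^\hh$, this proves (i).

\smallskip
\emph{Step 3: proof of} (ii). The algebra $S^H$ is graded. Let $f\in S^H$ be homogeneous of positive degree. By (i) we have $f=\sum_\nu g_\nu^pf^\nu$ for unique $g_\nu\in S$. Uniqueness shows that each non-zero $g_\nu$ is $H$-invariant and homogeneous of degree at most $(\deg f)/p$. By induction on the degree, $f\in\K[f_1,\dots,f_l]$.

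Finally, suppose that $\Phi\in\K[z_1,\dots,z_l]$ is a non-zero relation of least degree among the $f_i$. Write $\Phi=\sum_\nu\Phi_\nu^pz^\nu$ with $0\leq\nu_i<p$. By (i) each $\Phi_\nu$ is again a relation, and the non-zero ones have smaller degree than $\Phi$. This is a contradiction.
\end{proof}

\subsection{The Symmetric Invariants}
Let $e$ be a nilpotent element, lying in $\g$ in the first row of the following table and in $\kk$ in the other two.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Case & $H$ & $W$ & $f_1,\dots,f_l$ & $l$ & $T$ & $\beta$\\ \hline\hline
$GL(V)$ & $G_e$ & $X=\g_e^*$ & $x_1,\dots,x_N$ & $N$ & $\dd$ & $B$\\ \hline
$\epsilon=-1$ & $K_e$ & $X^\theta=\kk_e^*$ & $x_r|_W$, $r\in\RR$ & $N/2$ & $\dd^\theta$ & $B+\theta(B)$\\ \hline
$\epsilon=1$ & $K_e$ & $X^\theta=\pp_e^*$ & $x_r|_W$, $r\in\RR$ & $m$ & $\dd^\theta$ & $B+\theta(B)$\\ \hline
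\end{tabular}
\end{center}

\begin{thm}\label{explicit}
In each of the three cases, conclusions \textup{(i)} and \textup{(ii)} of Proposition~\ref{criterion} hold.
\end{thm}

\begin{proof}
The $f_i$ are homogeneous invariants by Proposition~\ref{invariance}. Their number is $l=\dim T$: this is clear in the first case, and is Lemma~\ref{count} in the others. Condition (a) is Lemma~\ref{tangent}, and condition (b) is Lemma~\ref{hess} or Lemma~\ref{hess2}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
Let $x\in\q$ be as in Theorem~\ref{main1}. Let $V_c$ be its generalised eigenspace for the eigenvalue $c$, and put $e_c=(x-c)|_{V_c}$. If $Q=G$ then $Q_x=\prod_cGL(V_c)_{e_c}$. If $Q$ is symplectic then the form makes $V_{-c}$ dual to $V_c$ and orthogonal to all the other generalised eigenspaces, so
\[
Q_x\cong Sp(V_0)_{e_0}\times\prod_cGL(V_c)_{e_c},
\]
with one factor for each pair $\{c,-c\}$ of non-zero eigenvalues. In both cases $\q_x$ decomposes in the same way, and the ranks of the classical groups which occur add up to $l$. The algebra $\K[\q_x^*]$, its $p$th powers and its two algebras of invariants are the tensor products of the corresponding algebras for the factors. So Theorem~\ref{explicit} shows that (i) and (ii) hold for $H=Q_x$ and $W=\q_x^*$, with the generators of the factors taken together. In the situation of Theorem~\ref{main2} they hold by the third case of Theorem~\ref{explicit}.

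Now (i) and (ii) give parts 1 and 2 of both theorems. Moreover $(S^p)^H=(S^H)^p=\K[f_1^p,\dots,f_l^p]$, and by (ii) the monomials $f^\nu$ with $0\leq\nu_i<p$ form a basis of $S^H$ over this ring. By (i), the multiplication map $S^p\otimes_{(S^p)^H}S^H\to S^\hh$ therefore carries an $S^p$-basis to an $S^p$-basis. This is part 3.
\end{proof}

\begin{rem}
Step 2 shows that the largest dimension of a tangent space $\hh\cdot v$, for $v\in W$, is $\dim W-l$. So the equality of the index of $\q_x$ with $l$, due to Yakimova \cite{Yak1}, is here a by-product of the proof. In \cite{Top} this equality and Theorem~\ref{main1} are combined with results of Mil'ner, Premet and Zassenhaus to describe the centre of $U(\q_x)$ and to prove the first Kac--Weisfeiler conjecture for $\q_x$. Those deductions are unchanged, and we do not repeat them.
\end{rem}

\end{document}
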